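\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\Ins}{\proc{Insert}}
\newcommand{\Ext}{\proc{ExtractMin}}
\newcommand{\Find}{\proc{FindMin}}
\newcommand{\Put}{\proc{Put}}
\newcommand{\Get}{\proc{Get}}
\newcommand{\Exch}{\proc{Exchange}}

\title{Strictly Implicit Priority Queues with \\ a Constant Number of Moves in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A priority queue is \emph{strictly implicit} if nothing is kept between operations but an array of its elements and their number~$n$. We give a deterministic strictly implicit priority queue for distinct elements in which \Ins\ takes $O(1)$ time, \Ext\ takes $O(\log n)$ time, and each operation performs $O(1)$ moves, all in the worst case. This solves an open problem of Brodal, Nielsen and Truelsen (2015), who obtained these bounds in the amortized sense. With identical elements, the same bounds hold if one extra word is stored. Without that word they still hold, except that \Ins\ either is amortized or takes time logarithmic in the largest multiplicity.
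\end{abstract}

\section{Introduction}

The binary heap of Williams~\cite{W64} stores $n$ elements in the first $n$ cells of an array, remembers nothing else but~$n$, and performs \Ins\ and \Ext\ in $O(\log n)$ time. A priority queue with this use of space is called \emph{strictly implicit}. Since a priority queue can sort, one of the two operations needs $\Omega(\log n)$ comparisons, but \Ins\ can be made to run in constant time. Carlsson, Munro and Poblete~\cite{CMP88} achieved this in the worst case with $O(1)$ extra words. Edelkamp, Elmasry and Katajainen~\cite{EEK17} did so while reducing \Ext\ to $\log n+O(1)$ comparisons. Harvey and Zatloukal~\cite{HZ04} need no extra words, but their bound is amortized.

In all these structures an \Ext\ may move $\Theta(\log n)$ elements. For sorting this is known to be avoidable: Franceschini and Geffert~\cite{FG05} sort in place with $O(n\log n)$ comparisons and $O(n)$ moves, and Xu and Chick~\cite{XC26} recently brought the number of comparisons close to $n\log n$. The implicit dictionary of Franceschini and Munro~\cite{FM06} gives a priority queue with amortized $O(\log n)$ time and amortized $O(1)$ moves per operation.

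Brodal, Nielsen and Truelsen~\cite{BNT15} gave two strictly implicit queues with $O(1)$ time \Ins\ and $O(\log n)$ time \Ext. The first performs $O(1)$ moves per operation, but all its bounds are amortized. The second has worst-case bounds, but performs $O(\log n)$ moves and requires distinct elements. They left open whether the bounds of the first can be achieved in the worst case.

\paragraph{Our Contribution}
We show that they can. For distinct elements we obtain a strictly implicit queue with worst-case $O(1)$ time \Ins\ and \Find, worst-case $O(\log n)$ time \Ext, and $O(1)$ moves in every operation (Theorem~\ref{thm:main}). These bounds are asymptotically optimal, although the constants are large. We know of no earlier implicit queue with $O(\log n)$ time and $O(1)$ moves in the worst case, even with extra words.

The appendix treats identical elements, where we get three variants (see Table~\ref{tab:bounds}). One of them has the bounds of the first structure of~\cite{BNT15} with only \Ins\ amortized. One case remains open: we do not achieve worst-case $O(1)$ time \Ins\ with no extra word when multiplicities are unbounded.

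From~\cite{BNT15} we take the plan of collecting insertions in heaps of polylogarithmic size, keeping a slow queue over groups of elements, and moving small elements in batches to a bucket structure. Buckets padded with large elements go back to~\cite{FG05}. Other borrowed ideas are credited where they are used. The main new parts are a way to keep registers with $O(1)$ moves per step (Section~\ref{sec:tools}), a queue whose padding is renewed while it is in use (Section~\ref{sec:moves}), and an insertion procedure that never decodes a pointer (Section~\ref{sec:insert}).

\begin{table}[t]
\centering
\tabcolsep0.8ex
\caption{Asymptotic bounds for implicit priority queues. A star marks an amortized bound, and $\mu$ is the largest number of equal elements in the queue.}
\label{tab:bounds}
\begin{tabular}{lccccc}
 & \Ins & \Ext & Moves & Strict & Identical\\
\hline
Williams~\cite{W64} & $\log n$ & $\log n$ & $\log n$ & yes & yes\\
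\cite{CMP88,EEK17} & $1$ & $\log n$ & $\log n$ & no & yes\\
Harvey, Zatloukal~\cite{HZ04} & $1^\star$ & $\log n^\star$ & $\log n^\star$ & yes & yes\\
Franceschini, Munro~\cite{FM06} & $\log n^\star$ & $\log n^\star$ & $1^\star$ & yes & no\\
Brodal et al.~\cite{BNT15} & $1^\star$ & $\log n^\star$ & $1^\star$ & yes & yes\\
Brodal et al.~\cite{BNT15} & $1$ & $\log n$ & $\log n$ & yes & no\\
\hline
Theorem~\ref{thm:main} & $1$ & $\log n$ & $1$ & yes & no\\
Theorem~\ref{thm:identical}(a) & $1+\log\mu$ & $\log n$ & $1$ & yes & yes\\
Theorem~\ref{thm:identical}(b) & $1$ & $\log n$ & $1$ & no & yes\\
Theorem~\ref{thm:identical}(c) & $1^\star$ & $\log n$ & $1^\star$ (\Ins), $1$ & yes & yes\\
\hline
\end{tabular}
\end{table}

\paragraph{Preliminaries}
We use the model of~\cite{BNT15}. Elements can only be compared and moved, and a move is a write to the array. During an operation we may hold $O(1)$ elements and $O(1)$ words of $\Theta(\log n)$ bits. Arithmetic, shifts and finding the most significant bit take constant time. Logarithms are binary. The order of two distinct elements encodes a bit~\cite{M86}.

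\section{Computing with few moves}
\label{sec:tools}

\subsection{Tagged arrays}

In a \emph{tagged array} each cell holds an \emph{item} and a \emph{tag} of $c$ bits, for a constant~$c$. Items may compare equal. A \emph{change} is a swap of two items or a write of one tag bit; tags stay with their cells. The tags form $c$ bit arrays, and different components of our structure use different ones. \Ins\ is called after a cell with the new item and a zero tag has been appended. \Ext\ brings a smallest item to the last cell, which is then removed.

Let $w$ be a sufficiently large power of two. A \emph{$w$-queue} is a priority queue on a tagged array of at most $2^w$ cells that is given only $w$ and the current length. It supports \Ins\ in $O(1)$ time, \Find\ in $O(w)$ time with no changes, and \Ext\ in $O(w)$ time with $O(1)$ changes. From here on all bounds are worst-case, and hidden constants do not depend on~$w$.

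\begin{lemma}
\label{lem:reduce}
Given $w$-queues for all large powers of two $w$, there is a strictly implicit queue for distinct elements with $O(1)$ time \Ins\ and \Find, $O(\log n)$ time \Ext, and $O(1)$ moves per operation.
\end{lemma}
\begin{proof}
We first remove the bound on the length. For a constant $w_0$ the first $2^{w_0}$ cells are unordered, and for $w=2w_0,4w_0,\dots$ the cells with index in $[2^{w/2},2^w)$ form a $w$-queue. \Ins\ finds the last queue in $O(1)$ time. \Ext\ runs \Find\ on all queues, in time $\sum O(w)=O(\log n)$, and extracts an item $y$ from the last one. If a smaller item exists elsewhere, it extracts the smallest one and inserts $y$ in its stead.

The array of elements consists of the minimum, a sequence of groups of $c$ pairs, and fewer than $2c$ leftover elements. Each group is a cell of the tagged array. Its item is its set of pairs, compared by their smallest element, and its tag is encoded by the orientations of the pairs. A change costs $O(1)$ moves. To insert, we compare with the minimum and append the larger element, which may complete a group. To extract, we return the minimum and extract the smallest group, if there is one. The new minimum is in this group or among the leftovers, and the other $O(1)$ elements are inserted again. \qed
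\end{proof}

\subsection{Steps and registers}

We want to spread long computations over many operations. Saving even one word costs $w$ changes, so this needs some care.

A \emph{process} has $O(1)$ \emph{registers} of $O(w)$ bits, including its program counter, and runs in \emph{steps}. A step is a computation of $O(w)$ time that may read the registers and the tagged array, makes $O(1)$ changes, and returns a symbol from a constant-size alphabet. The registers are then updated in $O(1)$ time, as a function of their old contents and this symbol only.

\begin{lemma}
\label{lem:registers}
Using $O(w)$ tag bits, initially zero, each step can be executed in $O(w)$ time with $O(1)$ changes, with nothing kept outside the tags between steps.
\end{lemma}
\begin{proof}
Divide the steps into epochs of $w$ steps. We store two checkpoints of the registers, two logs of $w$ symbols, and the step number $s$ modulo $2w$. The latter is a string of $w$ bits in which step $s$ flips bit $s\bmod w$.

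During epoch $i$, checkpoint $(i-1)\bmod 2$ holds the registers as they were at the start of epoch $i-1$. The two logs hold the symbols of epoch $i-1$ and those of epoch $i$ so far. Replaying the logs gives, in $O(w)$ time, both the registers at the start of epoch $i$ and the current registers. We execute the step, log its symbol, and write the next $O(1)$ bits of the former to checkpoint $i\bmod2$. That checkpoint is complete when the epoch ends. Zero memory is a valid start if zero registers are the initial state and the symbol zero means ``no update''. \qed
\end{proof}

A word can be copied between a register and the tags in $O(w)$ steps, so a RAM algorithm that takes time $t$ runs in $O(tw)$ steps with its memory in the tags. Arithmetic on registers, a comparison and a swap take one step each.

We also need to select the $i$ smallest of $m$ items in $O(m)$ steps. The algorithm of Blum et al.~\cite{BFPRT73} does this when implemented with swaps. A recursive call on a range of length $s$ stacks the state of its caller as $O(\log s)$ bits of offsets relative to that range, which is dominated by the $O(s)$ steps of the call.

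We will run constantly many processes side by side. A constant number of consecutive steps can always be executed without interruption.

\subsection{Small structures and slack}

A \emph{small heap} is a $w$-ary heap~\cite{J75} on $w^{O(1)}$ items. It has constant height. Insertion takes $O(1)$ time, and deleting or replacing the root takes one step.

A \emph{tournament} keeps the minimum of a subset of $w^{O(1)}$ given cells without moving their items. It is a tree of degree $\Delta=2^{\lfloor(\log w)/2\rfloor}$ and constant height, with a leaf for each cell. Each internal node has one bit per child. Only the bit of the child holding the minimum is set, and none is set if the subtree is empty. The winner of a subtree is found in $O(\Delta)$ time. When a cell joins, leaves or gets a new item, we recompute its ancestors in $O(\Delta^2)=O(w)$ time with $O(1)$ changes.

Each of our queues divides its items into \emph{visible} and \emph{hidden} ones, and searches only the visible ones. The \emph{slack} $\sigma$ is the number of visible items that are at most the smallest hidden item, or $\infty$ if nothing is hidden. If $\sigma\ge1$, a smallest visible item is a minimum. The following rules are immediate.
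\begin{itemize}
\item[(S1)] Deleting a visible item lowers $\sigma$ by at most one. Adding a visible item, revealing a hidden one, or hiding an item larger than some hidden item does not lower it.
\item[(S2)] If a set is hidden, and $s$ items that stay visible are at most its minimum, the new slack is at least $\min(\sigma,s)$.
\end{itemize}

\section{Worst-case $O(1)$ moves}
\label{sec:moves}

In this section \Ins, too, may take $O(1)$ steps, that is, $O(w)$ time.

\paragraph{Overview}
We first build a queue that has a limited lifetime and uses spare cells, which hold items it may ignore. We then run a sequence of such queues inside the array, and keep their spare cells supplied with items too large to be needed soon.

\subsection{A queue with spare cells}

We use the following result on list labeling.

\begin{lemma}[\cite{W92,BFGKM17}]
\label{lem:label}
A list of at most $N$ entries can be maintained deterministically in $O(N)$ words, under insertion at a given position and deletion, so that the entries have increasing integer labels in a range of size $O(N)$. Initialization takes $O(N)$ time. An update takes $O(\log^2N)$ worst-case time, and so changes $O(\log^2 N)$ labels.
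\end{lemma}

The next queue lives in a \emph{zone} of consecutive cells. Items in the zone that are not stored in the queue are \emph{fillers}; they are moved but never compared. For a cell $z$ outside the zone, $\Put(z)$ stores the item of $z$ and leaves a filler in~$z$. $\Get(z)$ deletes a smallest stored item, puts it in $z$, and takes the old item of $z$ as a filler.

\begin{lemma}
\label{lem:zone}
For $1\le L\le2^w$, an empty queue can be set up in $O(L)$ steps in a zone of $O(L)$ cells. It supports $L$ operations \Put\ and \Get\ in $O(1)$ steps each, and \Find\ in $O(w)$ time.
\end{lemma}
\begin{proof}
Let $x=w^4$ and $S=20xw$. If $L<S$ we use a small heap. Otherwise the visible items are in two small heaps $F$ and $F'$. The hidden items are in \emph{buckets} $B_1,\dots,B_q$ or are \emph{pivots} $p_i$, with $B_i\le p_i\le B_{i+1}$. Initially there is one empty bucket.

\emph{Buckets.} A bucket consists of a small max-heap and a small min-heap, and no item of the first exceeds an item of the second. Each heap has a page of $2S$ cells, and its size is stored in a Gray code. An item goes to the max-heap if it is smaller than its root, and otherwise to the min-heap. Then, twice, if the sizes differ by more than one, we move the root of the larger heap to the other. An insertion thus turns a size difference $d$ into at most $\max(1,d-3)$.

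To \emph{split} a bucket, we make the root of its min-heap a pivot, and turn each of the two heaps into a bucket by adding an empty heap on a new page.

\emph{Directory.} Label the buckets by Lemma~\ref{lem:label}, and regard the labels as the leaves of a complete binary tree of height $O(w)$. Each node has a cell, and a bit telling whether a label below it is in use. A leaf stores the addresses of its bucket. Pivot $p_i$ is kept at the lowest common ancestor of $B_i$ and $B_{i+1}$. These are exactly the nodes with two nonempty subtrees. The \emph{target} of an item $y$, the first bucket with $y\le p_i$ or else the last bucket, is therefore found in $O(w)$ time, and $y$ is inserted there in one step. Adding or deleting a bucket changes $O(w^2)$ labels. We move the $O(w^2)$ affected pivots to scratch cells, update the tree, and put them back, in $O(w^4)=O(x)$ steps.

\emph{Batches.} Items enter the buckets in batches of at most $x$, first collected in scratch cells. We find a largest target of the batch, of size $s$ say. This takes $O(x)$ steps, since only the index of the best item so far is kept in a register. If $s\ge S$ we split that bucket. Then we insert all items of the batch. (Splitting the largest bucket at regular intervals is the idea of~\cite{DS87,LO88}.)

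We show by induction that buckets have at most $1.2S$ items, and that the two heaps of a bucket with at least $S$ items differ in size by at most one. A bucket created by a split has between $S/3$ and $0.61S$ items. It receives at least $0.39S$ insertions before reaching size $S$, which is enough to balance it. For the size bound, let $\Phi=\sum_B2^{|B|/(2x)}$. No target has more than $s$ items when the insertions begin, so by convexity they raise $\Phi$ by at most $(\sqrt2-1)2^{s/(2x)}$. A split lowers $\Phi$ by at least
\[
2^{s/(2x)}-2\cdot2^{(s+1)/(4x)}\ge\tfrac12\,2^{s/(2x)}.
\]
Hence a batch raises $\Phi$ only if $s<S$, and then by less than $2^{S/(2x)}$. Removing buckets does not raise it. There will be $O(L)<2^{2w}$ batches, so $\Phi\le2^{2w+S/(2x)}$, and $|B|\le S+4xw=1.2S$ for every bucket.

\emph{Rounds.} A round consists of $S$ operations and starts with $F'$ empty and $\sigma\ge S$. \Put\ inserts in $F'$, and \Get\ deletes the smaller of the roots of $F$ and~$F'$. During the round a process does the following.
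\begin{enumerate}
\item Move the first bucket and its pivot to $F$, and repeat until at least $2S$ items have been moved or nothing is hidden. A sole bucket is emptied but kept.
\item Move the minimum of $F$ to $F'$, $2S$ times or until $F$ is empty.
\item Move the rest of $F$ to the buckets, in batches.
\end{enumerate}
When the round ends, $F$ and $F'$ exchange names. Stage~1 moves $O(1)$ buckets and at most $4S$ items. So $|F'|\le3S$ and $|F|\le7S$, and the process takes $O(S)$ steps, which is $O(1)$ per operation.

After $i$ operations of the round, $\sigma\ge S-i$ by (S1), and $\sigma\ge2S-i$ once stage~1 is over. Stage~3 preserves the latter bound by (S2), because of the items moved in stage~2. Thus every \Get\ is correct, and the round ends with $\sigma\ge S$.

In total $O(L)$ items enter the buckets, so there are $O(L/S)$ splits. Hence $O(L)$ cells suffice without reusing pages, and the directory is initialized in $O(wL/S)$ steps. \qed
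\end{proof}

\subsection{Removing the spare cells}

\begin{theorem}
\label{thm:T}
There is a priority queue on a tagged array of at most $2^w$ cells that supports \Ins\ and \Ext\ in $O(1)$ steps, and \Find\ in $O(w)$ time.
\end{theorem}
\begin{proof}
We work in phases. A phase that starts with $\tau$ cells lasts for $L=\lfloor\varepsilon\tau\rfloor$ operations, where $\varepsilon$ is a small constant and $\tau$ is at least a large constant $\tau_0$. Each phase sets up a queue from Lemma~\ref{lem:zone} for $15L$ operations, which is used until the next phase ends. For small $\varepsilon$ its zone has at most $\tau/32$ cells. Zones start alternately at cell $0$ and at cell $\lceil\tau/16\rceil$, so two consecutive zones are disjoint and lie within the first $\tau/8$ cells. Let $P$ be the cells between $\tau/8$ and $7\tau/8$.

Now the visible items are those stored in these queues, and all others, including the fillers, are hidden. A tag bit that we move along with each item tells which is which. A phase starts with one queue $F$ and $\sigma\ge L$. \Ins\ calls \Put\ on the new cell. \Ext\ calls \Get\ on the last cell, in the queue with the smaller minimum. Neither call touches~$P$. Meanwhile a process does the following.
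\begin{enumerate}
\item Select the $3L$ smallest items of $P$ into its first $3L$ cells. Call the other items of $P$ \emph{safe}.
\item Scan the cells outside $P$, and swap each hidden item with the next unused safe item of $P$. If an operation moves a hidden item during the scan, it at once swaps that item with the next unused safe item as well.
\item From the items of $P$ beyond the first $3L$ cells, select the $3L$ smallest. \Put\ all $6L$ selected items into $F$.
\item Set up the new queue $F'$, and direct further insertions to it. Move the minimum of $F$ to $F'$, $3L$ times or until $F$ is empty, each time by a \Get\ and a \Put\ on a cell of $P$.
\item Abandon $F$, so that its remaining items become hidden, and clear their bits.
\end{enumerate}
This takes $O(\tau)$ steps, which is $O(1)$ per operation. Stage~2 uses $\tau/4+O(L)$ safe items, and $P$ has that many if $\varepsilon$ is small. After stage~2 every hidden item outside $P$ is safe.

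After $i$ operations of the phase, $\sigma\ge L-i$. Every item still hidden after stage~3 was rejected by one of the two selections, so from then on $\sigma\ge3L-i$. Stage~5 preserves this by (S2). Thus all answers are correct, and the phase ends with $\sigma\ge2L$. The next phase has length $L'\le1.1L$, so it starts with enough slack, and $F'$ performs at most $4L+10L'\le15L$ operations in all.

If a phase ends with fewer than $\tau_0$ cells, we drop the structure and find minima by scanning. When the length reaches $\tau_0$, we set up $F$ with the $L$ smallest items in $O(1)$ steps. \qed
\end{proof}

\section{Worst-case $O(1)$ time \Ins}
\label{sec:insert}

We now construct a $w$-queue. In this section $n$ is its number of cells.

\paragraph{Overview}
\Ins\ has no time to decode a pointer, so it must be steered by $n$ and $O(1)$ bits. It collects items in small heaps, and arranges their minima, together with pointers, in a heap-ordered tree whose shape depends only on positions. As in external-memory heaps~\cite{FJKT99}, a node of the tree holds a long sorted sequence. The top nodes can therefore answer many extractions without any restructuring. This gives a process driven by \Ext\ the time to take the tree over, and to move its small items to a queue $T$ from Theorem~\ref{thm:T} before they are needed. Meanwhile \Ins\ starts a new tree.

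\subsection{The implicit structure}

Let
\[
D=\lceil w/\log w\rceil,\qquad J=w^4,\qquad k=32wJ,\qquad K=2w^3k .
\]

\paragraph{Blocks}
Block $j$ consists of the cells $jK,\dots,(j+1)K-1$. Its first cell is \emph{slot}~$j$, and the others form \emph{body}~$j$, a small heap. Data belonging to a block are kept in the tags of its cells. Let $e$ be the block containing the last cell.

The queue $T$ has $\tau$ cells. Its cell $i\ge0$ is in block $\lfloor i/K\rfloor$ at offset $K-1-(i\bmod K)$. Thus $T$ fills the blocks before $f=\lfloor\tau/K\rfloor$ and a suffix of block~$f$. A tag bit marks the cells of $T$.

Each of the blocks $f,\dots,e$ is \emph{loose} or \emph{attached}. In a loose block the slot acts as the parent of the root of the body, so the cells outside $T$ form one heap. In particular, the next cell that $T$ would take is the last leaf of block~$f$. The slot of an attached block holds a \emph{record}: an item, and a pointer to a body that contains no smaller item. When a block is attached, its record points to its own body. Later the records are permuted among the slots.

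\paragraph{Generations}
The attached blocks are divided into intervals called \emph{generations}, and records move only within a generation. A generation is \emph{open} while blocks are added at its right end. It is then \emph{closed}, and finally \emph{registered}. Its first block $g$ is the \emph{label} of all its blocks, and the block $t$ added last is its \emph{tip}. The two outermost attached blocks can be \emph{released}, that is, made loose, once they are registered. The generation then shrinks, but $g$ and $t$ keep their values. A pointer to a block outside the current extent of the generation is \emph{void}.

\paragraph{The tree}
\emph{Unit} $u$ consists of the slots $uk,\dots,(u+1)k-1$. Write $u$ with $D$ digits in base~$w$. The \emph{parent} of $u>0$ is obtained by decrementing its lowest nonzero digit. A unit has at most $D$ children. Its proper ancestors are obtained by lowering one digit and zeroing all less significant digits, so there are at most $wD$ of them. For slots, write $i\prec j$ if $i<j$ and the unit of $i$ equals, or is an ancestor of, the unit of $j$. The predecessors of a slot form a chain under $\prec$.

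For a generation with label $g$, let $u_0=\lfloor g/k\rfloor$. Its \emph{top units} are $u_0$ and the units $u>u_0$ whose parent is at most $u_0$. If such a $u$ has its lowest nonzero digit in position $i$, then $u=(\lfloor u_0/w^i\rfloor+1)w^i$. So there are at most $D+1$ top units, each computable in $O(1)$ time.

\paragraph{Sources}
The slots of a generation are partitioned into \emph{sources}. The \emph{tip source} is slot $t$ alone. The \emph{top source} consists of the slots of $[g,t)$ in top units. The slots of $[g,t)$ in any other unit form a \emph{unit source}. All $k$ slots of the parent of such a unit lie in $[g,t)$. A source contains the items in its unreleased slots and in the bodies they point to. An attached body whose record has been released is a source by itself, called an \emph{orphan}.

A slot is \emph{fresh} or \emph{used}, and the tip is always fresh. In each unit of a source the used slots precede the fresh ones, and the fresh ones are sorted (Lemma~\ref{lem:order}). The used slots of a top or unit source are kept in a tournament, stored in the block of the original first slot of the source.

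The minimum of a source is thus the winner of its tournament or the first fresh slot of one of its units. Using binary search on the fresh bits, we find it in $O(w+D\log k)=O(w)$ time.

For a cell $z$, the operation $\Exch(z)$ on a source does nothing unless the item in $z$ is larger than the minimum of the source. In that case it swaps the two, and sifts the new item down from its slot into the body the slot points to, unless the pointer is void. Except in a tip source, it marks the slot used and updates the tournament. In an orphan it just replaces the root. An \Exch\ takes one step. It never decreases the minimum of the source, and it leaves in $z$ an item that is at most this minimum.

\paragraph{Remaining data}
A slot has two pointer fields, and a bit selecting the current one; the other is the \emph{spare}. A block has a label field, and a \emph{start} bit which, when set, says that the block is its own label. Block $g$ records whether its generation is registered and, if so, its tip and its current last block. A bit in cell $0$ tells whether a generation is open.

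An AVL tree $Q$ holds sources of registered generations, ordered by their minima. The node of a source is stored in its original first block, in fields that \Ins\ never writes. An operation on $Q$ takes $O(w^2)$ steps, and deleting a given node needs no comparisons.

The items of registered generations, including their orphans, are hidden. All other items are visible.

\subsection{Operations}

\paragraph{\Ins}
The new item is sifted up in its block. If the new cell has offset $\beta$ in block $j+2$, we also execute \emph{tick} $\beta$ of the following \emph{job}~$j$. Call $j$ \emph{eligible} if it is not attached and $j\ge f+3$. The latter is tested by looking at the tag of slot $j-3$.
\begin{enumerate}
\item \emph{Preparation}, executed only if $j$ is eligible. With one bit per tick, clear the tournament and the registered bit of block $j$, mark slot $j$ fresh, set its pointer to $j$, and copy the label of block $j-1$.
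\item \emph{Attachment}, one tick, executed only if $j$ is eligible. Attach $j$. If no generation is open, set the start bit of $j$ and open one. Otherwise clear the start bit.
\item \emph{Comparisons}, executed only if $j$ is the tip of the open generation. Each slot $i\prec j$, in increasing order, gets $w+1$ ticks. The first $w$ copy the current pointer of $i$ to the spare of $j$, and that of $j$ to the spare of $i$, one bit at a time. They also compare $i$ with the label of $j$ bit by bit, each tick leaving its partial result in the tag of the new cell. The last tick is the \emph{swap tick}. If $i$ is in the generation of $j$, is fresh, and holds a larger item than $j$, it swaps the two items and flips both selector bits.
\end{enumerate}
The slots $i\prec j$ are enumerated by digit position, digit value and offset in the unit, with idle ticks for combinations that do not occur. So each tick is decoded from $n$ and executed in $O(1)$ time. The number of ticks is $O(\Delta Dk)+(wD+1)k(w+1)\le K$. Since $n$ can decrease, a tick may be executed many times.

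\paragraph{\Ext}
We first run $O(1)$ steps of the process described below. Next, if $\tau>0$ and $n=\tau+2K$, we \emph{shrink} $T$: we extract its minimum, and sift that item up in the loose block to which its cell returns.

We then find the smallest of the following candidates: the minimum of $T$, the roots of the loose blocks, and the minima of the top and tip sources of the unregistered generations. (This search alone is \Find.) The last cell is a leaf of a loose block, and we drop it from that heap. If the best candidate is smaller than the item in the last cell, we exchange the two. In a source this is \Exch, in a loose block it is a replacement of the root, and in $T$ it is an \Ext\ followed by an \Ins. Finally the last cell is removed.

\paragraph{The process}
A \emph{transfer} from a source performs $\Exch(z)$, where $z$ is the next cell of $T$, and then inserts $z$ into $T$ without interruption. To \emph{serve} a source is to make $2J$ transfers from it. A \emph{round} consists of $J$ calls of \Ext, with any insertions in between. In each round the process does the following.
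\begin{enumerate}
\item Close the open generation, if there is one.
\item If a generation was closed, serve its tip source and its top source. Then mark it registered and insert the two sources in $Q$. An empty top source is skipped.
\item Seven times: if $Q$ is nonempty, serve its smallest source.
\item If the leftmost attached block is registered and equals $f+2$, release it. If the rightmost attached block is registered and is at least $e-1$, release it.
\end{enumerate}
The bounds of a closed generation are not affected by insertions, so they can be read into registers bit by bit. The interval of registered blocks is also kept in registers.

Whenever a source in $Q$ has been served or has lost a slot, we delete it from $Q$ and reinsert it if it is nonempty. Moreover, for each of its units that has no fresh slot left, we insert the nonempty unit sources of its children, unless they are already in $Q$.

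To release block $j$ we first read its label and pointer. In a single step we then test the condition again and, if it holds, make the block loose, remove slot $j$ from its tournament, and sift the item of slot $j$ down into body~$j$. Afterwards we update the extent of the generation, delete body $j$ from $Q$ if it was an orphan, and update the source of slot $j$ as above. If the pointer was neither void nor $j$, the body it pointed to enters $Q$ as an orphan. This clean-up depends on no field that \Ins\ can write in the meantime.

A round has at most $18J$ transfers and $O(D^2)$ operations on~$Q$. It therefore takes $O(J)$ steps, which is $O(1)$ per \Ext.

\paragraph{Starting}
The memory of Lemma~\ref{lem:registers} lies in the first $K/2$ cells, and is damaged if these are removed. We therefore keep a bit in cell $0$, initially zero, that is cleared whenever $n\le K/2$. While it is zero the process is not run, and block $0$ is the whole queue. The insertions that create cells $K/2,\dots,K-1$ then zero this memory, and the last of them sets the bit. By Lemma~\ref{lem:layout} below, when $n$ drops to $K/2$ no block has been attached for many rounds and $T$ and $Q$ are empty, so the restart loses nothing.

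\subsection{Analysis}

The rest of this section proves our main result.

\begin{theorem}
\label{thm:main}
There is a deterministic strictly implicit priority queue for distinct elements that supports \Ins\ and \Find\ in worst-case $O(1)$ time and \Ext\ in worst-case $O(\log n)$ time. Every operation performs $O(1)$ moves in the worst case.
\end{theorem}

A generation is registered at the latest in the round after the one in which it was opened. So at most two generations are unregistered at any time, and each suffers at most $2J$ extractions before it is registered.

\begin{lemma}
\label{lem:layout}
At all times $\tau=0$ or $n\ge\tau+2K$. If no block is attached, then $e\le f+5$. Otherwise the attached blocks form an interval $[\ell,r]$ with
\[
f+2\le\ell\le f+3\qquad\text{and}\qquad r+1\le e\le r+3 .
\]
\end{lemma}
\begin{proof}
We use induction over time. $T$ grows only while a block is attached, and then $n>(f+3)K$. Together with the rule for shrinking, this gives the first claim. $T$ shrinks only when $e\le f+2$, and then no block is attached.

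Let $\alpha_j$ be the cell of block $j+2$ whose creation triggers the attachment tick of job~$j$. We maintain that $\alpha_{r+1}$ does not exist or, if no block is attached, that $\alpha_{f+3}$ does not exist. When this cell is created, its block $r+1$ or $f+3$ is eligible and is attached, and no smaller block is eligible. A left release has $\ell=f+2$. So it leaves $\ell=f+3$, or no attached block and $\alpha_{f+3}=\alpha_{r+1}$ absent. At a right release $\alpha_r$ is absent, and if $r$ was the only attached block then $r\le f+3$. After shrinking, $e\le f+3$. This proves that the attached blocks form an interval, and all the upper bounds.

A block $j$ is attached with $j\ge f+3$ and $e=j+2$. Before $f$ can reach $j-1$, $\tau$ must grow by $K$ while $f=j-2$. Before $e$ can reach $j$, $n$ must drop by $K$ while $e=j+1$. Either takes at least $K/(18J)$ rounds, during which $j$ is outermost and satisfies the condition of stage~4. But within four such rounds $j$ is registered and released. This proves the lower bounds. \qed
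\end{proof}

Consequently at most six blocks are loose, and they and the unregistered generations are found in $O(w)$ time. Blocks $f$ and $e$ are loose, as the operations require. The proof also shows that the cells of a released block outlive the clean-up. A block released on the left stays ineligible as long as any block is attached, so the tournament and other data stored in it remain intact.

\begin{lemma}
\label{lem:order}
Labels and records are maintained correctly. If $i\prec j$ are fresh slots of one generation and $j$ is not its tip, then the item in $i$ is at most the item in $j$.
\end{lemma}
\begin{proof}
Suppose $j$ is being attached. The existing cells of block $j+2$ were created in order, and $e\ge j+2$ has held since the first of them was created. During that time $j$ cannot have gone from ineligible to eligible. Indeed, it could only have been released on the left, and $f$ drops from $j-2$ to $j-3$ only when $n=jK$. So all preparation ticks were executed. If a generation is open, then $j-1$ was attached to it before these ticks, and the copied label is right.

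Items in fresh slots other than the tip are changed only by swap ticks, so it suffices to consider the open generation, with tip~$t$. Call a slot $i\prec t$ of this generation \emph{settled} once its swap tick has been executed for~$t$. Slots are settled in increasing order. We claim that a settled fresh slot holds an item at most that in~$t$. This is true when the slot is settled. It stays true because the item in $t$ never decreases, either by a swap tick or by \Exch. In particular, a repeated swap tick does nothing.

Consider the first execution of the swap tick of $i$. Since the first of its $w$ copying ticks was last executed, no ticks but these have run, and \Ext\ changes no pointers. So both spares are correct, and a swap exchanges the two records. The new item in $i$ is smaller than the old one. It is at least the item of every fresh predecessor of $i$ in the generation, since these are settled. Hence the order is preserved.

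Finally, when $t+1$ joins the generation, all ticks of job $t$ have been executed. So all predecessors of $t$ in the generation are settled, and the order extends to~$t$. \qed
\end{proof}

\begin{lemma}
\label{lem:min}
The minimum of an unregistered generation is in its top or tip source. Whenever stage~3 chooses a source, that source contains a smallest hidden item.
\end{lemma}
\begin{proof}
Up to registration, at most $4J<k$ slots of a generation are used, all in its top source. Every unit source has an ancestor that is a top unit with all $k$ slots in $[g,t)$. That unit has a fresh slot, and Lemma~\ref{lem:order} gives the first claim.

After registration, each nonempty source is in $Q$, or is a unit source whose slots are all fresh and whose parent has a fresh slot. This holds at registration and is restored after each service and release. In the second case the source containing the parent has a minimum that is no larger. Following parents, we reach a source in $Q$. \qed
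\end{proof}

\begin{lemma}
\label{lem:slack}
At the end of stage~3 of every round, $\sigma\ge2J$.
\end{lemma}
\begin{proof}
Assume that something is hidden at this moment, and call an item \emph{small} if it is at most the smallest item now hidden. Call a round \emph{busy} if a small item is hidden at the end of its stage~3. Consider the maximal sequence of consecutive busy rounds that ends with the current one, and let $R$ be its length.

Only a registration can decrease the smallest hidden item. So by Lemma~\ref{lem:min}, each of the $7R$ services in stage~3 of these rounds starts at a source with a small item. At the end of stage~3 of the round before them, if there is one, no small item was hidden. Generations registered by then never contain a small item again. Hence all these services concern the at most $R$ generations registered in the $R$ rounds.

We count the sources of these generations that have entered $Q$. There are at most $2R$ top and tip sources, and at most $2R$ orphans. A unit source enters only after all $k$ slots of its parent have been used or released. Extractions have used at most $2JR$ slots of these generations, transfers have used at most $18JR$, and at most $2R$ have been released. So at most $D\cdot21JR/k\le R$ unit sources have entered. The total is at most $5R$.

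The minimum of a registered source never decreases. So at most $5R$ of the $7R$ services leave their source without a small item. Each of the others transfers $2J$ small items, so at least $4JR$ small items have entered $T$. An \Ext\ removes at most two items from $T$, and there were at most $JR$ such calls. At least $2JR$ small items remain in $T$, and they are visible. \qed
\end{proof}

At most $2J$ extractions take place between the ends of stage~3 in two consecutive rounds, and each lowers $\sigma$ by at most one. By (S1), insertions, releases and transfers do not lower it.

It remains to consider registration. By Lemma~\ref{lem:min}, the minimum of the generation being registered lies in one of the two sources served in stage~2. The $2J$ items transferred from that source are at most this minimum. They stay in $T$ unless extracted, because $T$ does not shrink while a block is attached. By (S2), a registration after $i<J$ extractions of the round leaves slack at least $\min(\sigma,2J-i)$, and the second term suffices for the rest of the round.

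Hence $\sigma\ge1$ before every extraction. By Lemma~\ref{lem:min} the candidates include a smallest visible item, so \Find\ and \Ext\ are correct. \Ins\ takes $O(1)$ time and does not use the registers. \Ext\ takes $O(1)$ steps, which by Lemma~\ref{lem:registers} is $O(w)$ time and $O(1)$ changes. We have built a $w$-queue, and Theorem~\ref{thm:main} follows from Lemma~\ref{lem:reduce}.

\appendix
\section{Identical elements}

Our $w$-queues allow equal items, so distinctness was used only to encode tags. As in~\cite{BNT15}, we form pairs of unequal elements and set aside a run of equal ones, in the manner of the majority algorithm of Boyer and Moore~\cite{BM91}.

\begin{theorem}
\label{thm:identical}
With identical elements allowed, \Find\ can be supported in $O(1)$ time and \Ext\ in $O(\log n)$ time with $O(1)$ moves, in the worst case, together with any one of the following.
\begin{itemize}
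\item[(a)] The queue is strictly implicit, and \Ins\ takes worst-case $O(1+\log\mu)$ time and $O(1)$ moves, where $\mu$ is the largest number of equal elements in the queue.
\item[(b)] One extra word is stored, and \Ins\ takes worst-case $O(1)$ time and moves.
\item[(c)] The queue is strictly implicit, and \Ins\ takes amortized $O(1)$ time and moves.
\end{itemize}
\end{theorem}
\begin{proof}
The array holds a minimum element, then $p$ pairs of unequal elements, and then a possibly empty \emph{run} of equal elements. The first $\lfloor p/c\rfloor$ groups of $c$ pairs form the tagged array of Lemma~\ref{lem:reduce}. Suppose first that $p$ is known.

\Ins\ compares the new element with the minimum and appends the larger one. If the run is nonempty and this element differs from it, we swap the element into the second position of the run. This creates a pair, and possibly a group, which is inserted in the tagged array.

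\Ext\ returns the minimum and extracts the smallest group, if there is one. It takes out this group, the pairs that are in no group, and one element of the run. These are at most $4c$ elements, and they include the new minimum. We close the gap with at most $4c$ elements from the end of the run, put the new minimum first, and insert the others again. Storing $p$ gives~(b).

For (a), divide everything after the minimum into consecutive pairs. Exactly the first $p$ of them are unequal, and the run has length at most $\mu$. So a doubling search from the end finds $p$ in $O(1+\log\mu)$ time.

For (c), let $b(n)$ be the largest power of two not exceeding $\log n$. We allow up to $n\bmod b(n)$ \emph{pending} elements after the run. \Ins\ compares with the minimum and appends a pending element. If $b(n)$ divides the new $n$, it inserts all pending elements as above. If there are pending elements, \Ext\ first inserts the smallest of them. It then proceeds as above, and fills the vacated position with the last pending element, if one remains.

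We must be able to recover the layout in $O(\log n)$ time. For this, an extra tag bit marks the last group. Inspect the last pair that ends at least $\log n$ positions before the end of the array; it contains no pending element. If its elements are equal, binary search to its left finds $p$, and a scan to its right finds a maximal run. If they are unequal, it is one of the $p$ pairs, and we scan from the group before it to the marked group. After that group we take as many unequal pairs as possible, up to $c-1$, and then a maximal run. In both cases we get a valid layout with no more pending elements than before. For $n$ below a constant we simply rebuild in every operation.

Inserting the pending elements costs $O(1)$ moves per element and $O(\log n)$ time in all. Between two such events there is an \Ext\ or there are $\Omega(\log n)$ insertions, and these pay for the time. \qed
\end{proof}

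\end{document}
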